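# Gromov–Hausdorff distances between sub-Riemannian quantum Heisenberg manifolds

Claude

*Autonomous unpublished manuscript*

*Weaver's sub-Riemannian quantum Heisenberg manifolds converge to the classical Heisenberg manifold at the exact rate $\hbar^{1/3}$. The distance between any two of them is bounded above and below by powers of the distance between their deformation parameters.*

Rieffel's quantum Heisenberg manifolds [15] are C\*-algebras $D_\theta$, $\theta\in\mathbf R^2$, which deform the algebra $D_0=C(M)$ of functions on a Heisenberg manifold. Up to normalization, $\theta$ is the usual parameter $2\hbar(\mu,\nu)$. Weaver [18] gave each of them a sub-Riemannian Lipschitz seminorm $L$. His main results ([18], Theorems 13 and 15) are that $L$ describes the Carnot–Carathéodory metric when $\theta=0$, and that the unit ball of the Lipschitz algebra is norm compact for every $\theta$. Thus each $(D_\theta,L)$ is a compact quantum metric space. These results treat one value of $\theta$ at a time. Here we estimate how far apart the spaces are.

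Let $\Lambda(\theta,\theta')$ be Latrémolière's dual Gromov–Hausdorff propinquity between $(D_\theta,L)$ and $(D_{\theta'},L)$, and put
$$\rho(\theta,\theta')=\min\{|\theta'-S\theta-n| : S\in O(2,\mathbf Z),\ n\in\mathbf Z^2\}.$$
We prove that
$$C^{-1}\rho(\theta,0)^{1/3}\le\Lambda(\theta,0)\le C\rho(\theta,0)^{1/3},\tag{A}$$
and that the same holds for Rieffel's quantum Gromov–Hausdorff distance. For all pairs of parameters we prove
$$C^{-1}\rho(\theta,\theta')^{1/3}\le\Lambda(\theta,\theta')\le C\rho(\theta,\theta')^{4/13}.\tag{B}$$
If the Lipschitz seminorms may be distorted by a fixed factor $K>1$ close to $1$, the resulting quantity $\Lambda_K$ satisfies, for all pairs,
$$C^{-1}\rho(\theta,\theta')^{1/3}\le\Lambda_K(\theta,\theta')\le C(K-1)^{-1/12}\rho(\theta,\theta')^{1/3}.\tag{C}$$
These are Theorems 12 and 18 and Proposition 20. I have not been able to decide whether $4/13$ can be replaced by $1/3$ in (B).

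The closest earlier work is due to Li [13]. Going beyond Chakraborty [4], he showed that the *Riemannian* seminorms make the $D_\theta$ compact quantum metric spaces which vary continuously with $\theta$. He gives no rate and no lower bound, and he notes that Weaver's metric lies outside his framework. Continuity theorems for quantum tori and crossed products appear in [16], [12] and [7], and a Hölder estimate of a different kind for rotation algebras appears in [6]. I know of no earlier continuity result for Weaver's metric.

Several of our tools are borrowed. Gaussian convolution as a completely positive map between deformations comes from [8], and the form of our tunnels follows Latrémolière's bridges [12]. The transport of K-theory classes between nearby spaces by means of Lipschitz representatives goes back to Rieffel [17]. The K-groups of $D_\theta$ were computed by Abadie [1], and their pairings with cyclic cocycles by Gabriel [5].

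Throughout, $c$ is a fixed positive integer, $e(t)=e^{2\pi it}$, $x\wedge y=x_1y_2-x_2y_1$ and $x^\perp=(-x_2,x_1)$. Constants written $C$ depend only on $c$, and those written $C_N$ only on $c$ and $N$. Both may change from line to line.

## 1. Lipschitz functions on classical Heisenberg manifolds

We realize the Heisenberg group as $G=\mathbf R^2\times\mathbf R$ with product $(x,z)(x',z')=(x+x',\,z+z'+\frac c2x\wedge x')$. Then
$$(y,s)(x,z)(y,s)^{-1}=(x,\,z+c\,y\wedge x).\tag1$$
Let $\Gamma=\{(n,k+\frac c2n_1n_2):n\in\mathbf Z^2,\ k\in\mathbf Z\}$. The Heisenberg manifold $M=G/\Gamma$ is a circle bundle over $\mathbf T^2=\mathbf R^2/\mathbf Z^2$, with fibre coordinate $z\in\mathbf R/\mathbf Z$. We give it Lebesgue probability measure.

The group acts on functions by $(\alpha_gf)(\xi)=f(g^{-1}\xi)$. Write $\alpha_x=\alpha_{(x,0)}$, $\gamma_t=\alpha_{(0,t)}$ and $Z=\partial/\partial z$. For $v\in\mathbf R^2$ let $\delta_v=-\frac d{ds}\alpha_{sv}|_{s=0}$, and let $\nabla=(\delta_1,\delta_2)$ correspond to the standard basis. For $g=(x,z)$ we have
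$$\alpha_g\delta_v\alpha_g^{-1}=\delta_v+c(x\wedge v)Z,\qquad[\delta_v,\delta_w]=-c(v\wedge w)Z.\tag2$$

Let $|g|$ be the infimum of $\sum|v_i|$ over all factorizations $g=(v_1,0)\cdots(v_n,0)$. Taking a commutator gives $|(0,t)|\le4\sqrt{|t|/c}$. The Carnot–Carathéodory metric on $M$ is $d(\xi,\eta)=\inf\{|g|:\eta=g\xi\}$.

Left translations are not isometries for $d$, so convolution can increase Lipschitz numbers. The aim of this section is a nonlinear smoothing procedure which does not.

**Lemma 1.** *If $|g|\le\ell$ and $|t|\le\epsilon\ell$, then $|g\,(0,t)|\le\ell+400\epsilon$.*

*Proof.* Increasing $\ell$ slightly, we may suppose $g=(v_1,0)\cdots(v_n,0)$ with $\sum|v_i|\le\ell$. Let $\Delta$ be the diameter of the plane polygonal path with edges $v_i$. Some block of consecutive factors has horizontal part of length $\Delta$. By (1), conjugating this block by a suitable $(y,0)$ with $|y|=|t|/(c\Delta)$ multiplies $g$ by $(0,t)$, and it adds $2|y|$ to the length. This settles the case $\Delta>\ell/200$.

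If $\Delta\le\ell/200$, write $g=(x,z)$. Then $|x|\le\Delta$ and $|z|\le c\Delta\ell/2$, so
$$|g\,(0,t)|\le\Delta+4\sqrt{\Delta\ell/2+\epsilon\ell}\le\ell/4+4\sqrt{\epsilon\ell}\le\ell+8\epsilon.\qquad∎$$

**Lemma 2.** *Let $f:M\to\mathbf R$ be $1$-Lipschitz for $d$ and let $0<\epsilon\le1/2$. Then there is a smooth real function $F$ with $\|f-F\|_\infty\le C\epsilon$ and*
$$|\nabla F|+\tfrac1{20}\epsilon^2|Z\nabla F|\le1.$$

*Proof.* We may assume that $f$ vanishes somewhere. Let $d_\epsilon(\xi,\eta)$ be the infimum of those $\ell$ for which $\eta=g(0,t)\xi$ with $|g|\le\ell$ and $|t|\le\epsilon\ell$. This is a metric, and $d-400\epsilon\le d_\epsilon\le d$ by Lemma 1. Hence McShane's envelope
$$f_1(\xi)=\inf_\eta\,(f(\eta)+d_\epsilon(\xi,\eta))$$
is within $400\epsilon$ of $f$. It is $1$-Lipschitz for $d_\epsilon$, so $|\nabla f_1|+\epsilon|Zf_1|\le1$ almost everywhere. By (2), convolution with a bump function concentrated near the identity increases this bound by an arbitrarily small amount. Multiplying afterwards by $1-2\epsilon$, we get a smooth $f_2$ with $\|f-f_2\|_\infty\le C\epsilon$ and
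$$|\nabla f_2|+\epsilon|Zf_2|\le1-\epsilon.$$

For the rest of the proof a prime denotes $\epsilon^2Z$. On each fibre of $M$ solve
$$F''=\epsilon\,(u^3/3+\epsilon u),\qquad u=(F-f_2)/\epsilon.$$
This is the Euler–Lagrange equation of a strictly convex coercive functional, so it has a unique solution. Put $V=u^2+\epsilon$. The linearized operator $y\mapsto-y''+Vy$ is invertible, so $F$ is smooth on $M$ by the implicit function theorem. Since $\delta_1$ and $\delta_2$ commute with $Z$,
$$(DF)''=V(DF-Df_2)\qquad(D=\delta_1,\delta_2,Z).$$

Fix a fibre. Put $p=\epsilon ZF$, and put $y_\omega=1-\omega\cdot\nabla F$ for unit vectors $\omega\in\mathbf R^2$. Each of $y_\omega$, $y_\omega+p$ and $y_\omega-p$ solves an equation $y''=V(y-y^0)$ with $y^0\ge\epsilon$. By the minimum principle each of them satisfies $y\ge\epsilon$, and also $y''\le Vy$. In particular $|\nabla F|\le1$ and $y_\omega\le2$.

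Let $m_+$ and $m_-$ be positive periodic solutions of $m_\pm'=\pm(V-m_\pm^2)$. They exist because the interval $[\min\sqrt V,\max\sqrt V]$ is invariant under the forward, respectively backward, flow. For $y$ as above,
$$(y'-m_+y)'\le-m_+(y'-m_+y),\qquad(y'+m_-y)'\le m_-(y'+m_-y).$$
Evaluate the first at a maximum of $y'-m_+y$ and the second at a minimum of $y'+m_-y$. This gives $|y'|\le my$, where $m=\max(m_+,m_-)$. Applying this to $y_\omega\pm p$ gives $|p'|\le my_\omega$. As $p'=u^3/3+\epsilon u$, we get
$$|u|^3\le3my_\omega.\tag3$$

We claim that $m^2\le24y_\omega$. It suffices to check this at a point where $m^2/y_\omega$ is largest. There $m=m_\pm$ for one choice of sign, and $m_\pm^2/y_\omega$ is also largest there. So $2m_\pm'/m=y_\omega'/y_\omega$. Therefore $|V-m^2|\le m^2/2$, and $u^2+\epsilon\ge m^2/2$. If $\epsilon\ge m^2/4$ then $m^2\le4y_\omega$. Otherwise $|u|\ge m/2$, and (3) gives $m^2\le24y_\omega$. This proves the claim. Now (3) yields $|u|\le4$, so $\|F-f_2\|_\infty\le4\epsilon$.

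Finally, at a given point choose $\omega$ so that $y_\omega$ equals $y=1-|\nabla F|$, and let $\tilde\omega=\sqrt{1-y}\,\omega+\sqrt y\,\omega^\perp$. Then $y_{\tilde\omega}\le2y$. Hence $|\omega\cdot(\nabla F)'|\le my$ and $|\tilde\omega\cdot(\nabla F)'|\le2my$. It follows that
$$|(\nabla F)'|\le my+3m\sqrt y\le4m\sqrt y\le20y.\qquad∎$$

## 2. Quantum Heisenberg manifolds and tunnels

We use the presentation of Landstad and Raeburn [9].

**Definition 3.** Let $B_p$ be the space of $f\in C(M)$ with $f(x,z+t)=e(pt)f(x,z)$. Its elements have *degree* $p$. Let $\mathcal S$ be the span of the smooth elements of all the $B_p$. For $f\in B_p$ and $f'\in B_q$ put
$$f\times_\theta f'=(\alpha_{q\theta/2}f)(\alpha_{-p\theta/2}f').$$
With complex conjugation as involution, $(\mathcal S,\times_\theta)$ is a \*-algebra, and it acts on $L^2(M)$ by left multiplication. Its norm closure is $D_\theta$. ∎

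The action $\alpha$ extends to $D_\theta$, and integration over $M$ extends to a faithful invariant trace $\tau$. Thus every $D_\theta$ sits inside $L^2(M)$. On $B_p$ the norm is the sup norm, and $B_0=C(\mathbf T^2)$ contains the characters $\chi_n(x)=e(n\cdot x)$.

We use two facts from ([13], Propositions 2.7 and 2.9). First, every \*-representation of $(\mathcal S,\times_\theta)$ which is contractive in each degree extends to $D_\theta$. Second, the $D_\theta$ form a continuous field. In particular $\theta\mapsto\|f\|_{D_\theta}$ is continuous for each matrix $f$ over $\mathcal S$.

**Definition 4 ([18], Definition 11).** For an element $a$ of $D_\theta$, or a matrix over $D_\theta$, let
$$L(a)=\max\Big(\Big\|\sum_j(\delta_ja)^*\delta_ja\Big\|,\ \Big\|\sum_j\delta_ja\,(\delta_ja)^*\Big\|\Big)^{1/2}.$$
The derivatives are weak operator limits, and $L(a)=\infty$ if they do not exist. ∎

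By ([18], Theorem 13), $L$ is lower semicontinuous, and on real functions in $D_0$ it is the Lipschitz number for $d$. For self-adjoint $a$ it is the norm of the column $(\delta_va,\delta_{v^\perp}a)$, where $v$ is any unit vector. Clearly
$$\|\alpha_ga-a\|\le|g|L(a),\qquad\|\gamma_ta-a\|\le4\sqrt{|t|}\,L(a).\tag4$$
Part (c) of the next lemma is Weaver's compactness argument, made uniform in $\theta$.

**Lemma 5.** *(a) If $L(a)<\infty$, then $a$ is a norm limit of elements $a_i$ of $\mathcal S$ with $\limsup L(a_i)\le L(a)$. They may be taken self-adjoint if $a$ is. The same holds for matrices.*

*(b) $\|a-\tau(a)\|\le CL(a)$.*

*(c) Let $a_i\in D_{\theta_i}$ with $\|a_i\|+L(a_i)$ bounded. Then there is a subsequence with the following property: for each $r>0$ there is $f\in\mathcal S$ such that $\|a_i-f\|_{D_{\theta_i}}<r$ for all large $i$. If $a_i\to0$ in $L^2(M)$, then $\|a_i\|\to0$.*

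*Proof.* Let $\sigma_Na$ be the Fejér means for the circle action $\gamma$. Then $L(\sigma_Na)\le L(a)$, and $\|a-\sigma_Na\|\le CN^{-1/2}L(a)$ by (4). For (a), convolve $\sigma_Na$ with a bump function on $G$ and use (2), noting that $Z\sigma_Na$ is bounded. For (b), the degree zero part of $a$ is within $4L(a)$ of $a$, and it is a Lipschitz function on $\mathbf T^2$. For (c), the degree $p$ parts of the $a_i$ are bounded and equicontinuous on $M$ by (4). Apply the Arzelà–Ascoli theorem and a diagonal argument. ∎

**Lemma 6.** *(a) If $\rho(\theta,\theta')=0$, there is a \*-isomorphism $\Theta:D_\theta\to D_{\theta'}$ preserving $L$. If $\theta'-\theta\in\mathbf Z^2$, it can be chosen to commute with $\alpha$, to preserve $\tau$, and to multiply each $\chi_n$ by a scalar.*

*(b) The formula $(\kappa f)(x,z)=f(2x,4z)$ defines a unital \*-homomorphism $\kappa:D_{8\theta}\to D_\theta$. It satisfies $\tau\kappa=\tau$, $\kappa\chi_n=\chi_{2n}$ and $L(\kappa a)\le2L(a)$, and $\nabla\kappa=2\kappa\nabla$ on $\mathcal S$.*

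*Proof.* (a) For $S\in O(2,\mathbf Z)$, the automorphism $(x,z)\mapsto(Sx,(\det S)z)$ of $G$ preserves $\Gamma$. It induces an isomorphism $D_\theta\to D_{(\det S)S\theta}$ which transforms $\nabla$ by an orthogonal matrix. It remains to treat $\theta'=\theta+n$, where $n$ is a standard basis vector.

For functions on $G$ write $(R_xf)(g)=f(g\,(x,0))$. In degree $p$ we have $R_xR_y=e(pc\,x\wedge y/2)R_{x+y}$. For $f\in B_p$ and $f'\in B_q$ we have $R_{qn}f=f$ and
$$f\times_\theta f'=(R_{-q\theta/2}f)(R_{p\theta/2}f').$$
Put $\Theta_0f=R_{(p+1)n/2}f$. This lies in $B_p$ because $p(p+1)$ is even. The preceding formulas show that $\Theta_0$ commutes with conjugation and that
$$\Theta_0(f\times_\theta f')=e\big(pq(p+q)\,c\,\theta\wedge n/8\big)\;\Theta_0f\times_{\theta+n}\Theta_0f'.$$
So $\Theta f=e(-p^3c\,\theta\wedge n/24)\,\Theta_0f$ has the required properties.

(b) The dilation $(x,z)\mapsto(2x,4z)$ maps $\Gamma$ into $\Gamma$. We have $\kappa B_p\subset B_{4p}$ and $\alpha_x\kappa=\kappa\alpha_{2x}$, so $\kappa f\times_\theta\kappa f'=\kappa(f\times_{8\theta}f')$. The rest follows from Lemma 5 (a). ∎

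Recall that a *Leibniz Lip-norm* on a unital C\*-algebra $\mathcal E$ is a densely defined, lower semicontinuous seminorm $L_{\mathcal E}$ on the self-adjoint part with three properties. It vanishes exactly on the scalars. The metric $\sup\{|\phi(y)-\psi(y)|:L_{\mathcal E}(y)\le1\}$ gives the state space its weak\* topology. Finally, the real and imaginary parts of $yy'$ have seminorm at most $\|y\|L_{\mathcal E}(y')+L_{\mathcal E}(y)\|y'\|$.

**Definition 7.** Let $K\ge1$. A *$K$-tunnel* from $D_\theta$ to $D_{\theta'}$ consists of a unital C\*-algebra $\mathcal E$ with a Leibniz Lip-norm, together with surjective \*-homomorphisms $\pi:\mathcal E\to D_\theta$ and $\pi':\mathcal E\to D_{\theta'}$. We require
$$L(a)\le\inf\{L_{\mathcal E}(y):\pi y=a\}\le KL(a)$$
for self-adjoint $a$, and likewise for $\pi'$. The *extent* of the tunnel is the larger of the two Hausdorff distances from the state space of $\mathcal E$ to the embedded state spaces of $D_\theta$ and $D_{\theta'}$. Let $\Lambda_K(\theta,\theta')$ be the infimum of the extents of all $K$-tunnels. ∎

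Then $\Lambda=\Lambda_1$ is the dual propinquity of [10], in the form given in [11], and $\Lambda_K\le\Lambda$. In a tunnel of extent at most $\epsilon$, every self-adjoint $y$ satisfies
$$\|y\|\le\|\pi y\|+\epsilon L_{\mathcal E}(y),\tag5$$
and likewise for $\pi'$.

Rieffel's distance ${\rm dist}_q$ [16] uses Lip-norms on the self-adjoint part of $D_\theta\oplus D_{\theta'}$ which induce $L$ on both summands, with no Leibniz condition. It is the infimum of the resulting Hausdorff distances between the two state spaces.

## 3. Upper bounds

In this section $\theta'-\theta=hv$ with $h>0$ and $|v|=1$. We fix a scale $r\ge h^{1/3}$ and put $\sigma=h/(4\pi r^2)$, so that $\sigma\le r/4\pi$.

Let $\mathcal N_t$ be the centered Gaussian measure with standard deviation $t$, and let $P_t=\int\gamma_s\,d\mathcal N_t(s)$. Integration by parts gives $ZP_t=-t^{-2}\int s\gamma_s\,d\mathcal N_t(s)$. With (4) this yields
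$$\|a-P_ta\|\le4\sqrt t\,L(a),\qquad\|ZP_ta\|\le\|a\|/t,\qquad\|ZP_ta\|\le CL(a)/\sqrt t.\tag6$$

**Definition 8.** Let $\Upsilon$ be multiplication by $e(p^3c\,\theta\wedge\theta'/24)$ in degree $p$. Define maps on $\mathcal S$ by
$$Q=\int\alpha_{sv}\,d\mathcal N_\sigma(s),\qquad\Psi=\Upsilon QP_{r^2},\qquad\Psi'=\Upsilon^{-1}QP_{r^2}.\qquad∎$$

Interchanging $\theta$ and $\theta'$ interchanges $\Psi$ and $\Psi'$. So everything proved about one of these maps applies to the other.

**Lemma 9.** *There are a representation $\beta$ of $D_\theta$ on $L^2(\mathbf R;L^2(M))$ and an isometry $E:L^2(M)\to L^2(\mathbf R;L^2(M))$ such that $a\mapsto E^*\beta(a)E$ extends $\Psi$ to a unital completely positive map $D_\theta\to D_{\theta'}$. Moreover,*
$$\|\beta(a)E-E\Psi(a)\|\le CrL(a),\qquad\|\Psi'\Psi a-a\|\le CrL(a).$$

*Proof.* In degree $p$ we have $\alpha_x\alpha_y=e(-pc\,x\wedge y/2)\alpha_{x+y}$. Hence, for $f\in B_p$ and $f'\in B_q$,
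$$\Upsilon f\times_{\theta'}\Upsilon f'=\Upsilon\big(\alpha_{qhv/2}f\times_\theta\alpha_{-phv/2}f'\big).$$
It follows that
$$(\beta(f)\zeta)(s)=(\Upsilon\alpha_{(s+ph/2)v}f)\times_{\theta'}\zeta(s+ph)\qquad(f\in B_p)$$
defines a \*-representation of $(\mathcal S,\times_\theta)$ which is contractive in each degree. So it extends to $D_\theta$.

Let $\psi$ be the square root of the density of $\mathcal N_\sigma$, and let $E\zeta=\psi\otimes\zeta$. We have
$$\psi(s-ph/2)\,\psi(s+ph/2)=\exp(-2\pi^2p^2r^4)\,\psi(s)^2,$$
and $P_{r^2}$ is multiplication by $\exp(-2\pi^2p^2r^4)$ in degree $p$. Thus $E^*\beta(f)E=\Psi f$.

The annihilation operator $A=s/(2\sigma)+\sigma\,d/ds$ satisfies $AE=0$ and $A^*A\ge1-EE^*$. For $f\in\mathcal S$ one computes $[A,\beta(f)]=\beta(ir^2Zf-\sigma\delta_vf)$. Therefore
$$\|\beta(f)E-E\Psi f\|=\|(1-EE^*)\beta(f)E\|\le r^2\|Zf\|+\sigma L(f).$$
For $a\in\mathcal S$, apply this to $f=P_{r^2}a$ and use (6). This gives the first estimate. The second follows from (4), since $\Psi'\Psi=Q^2P_{r^2}^2$ is a Gaussian average of the automorphisms $\alpha_{(sv,t)}$. Both estimates extend to all $a$ by Lemma 5 (a). ∎

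**Lemma 10.** *Let $\lambda\ge r$ and $1\le K\le2$. Suppose that for each self-adjoint $a\in D_\theta$ with $L(a)\le1$ there is a self-adjoint $b\in D_{\theta'}$ with $L(b)\le K$ and $\|\Psi a-b\|\le\lambda$. Suppose the same holds with $\theta$ and $\theta'$ interchanged. Then $\Lambda_K(\theta,\theta')\le C\lambda$. If $K=1$, the same bound holds for ${\rm dist}_q$.*

*Proof.* On $\mathcal E=D_\theta\oplus D_{\theta'}$ put
$$L_{\mathcal E}(a,b)=\max\big(L(a),\ L(b),\ \|\beta(a)E-Eb\|/(C_0\lambda)\big).$$
All three terms are lower semicontinuous and satisfy the Leibniz inequality. By Lemma 9,
$$\|\Psi a-b\|\le\|\beta(a)E-Eb\|\le\|\Psi a-b\|+CrL(a).$$
By the left inequality and Lemma 5, the set where $L_{\mathcal E}(a,b)\le1$ and $\tau(a)=0$ is totally bounded. So $L_{\mathcal E}$ is a Lip-norm, by Rieffel's criterion [16].

If the constant $C_0$ is large enough, the right inequality shows that each $a$ with $L(a)\le1$ has a lift with $L_{\mathcal E}\le K$. The same is true of each $b$ with $L(b)\le1$, because $\|\Psi'b-a\|\le\lambda$ implies $\|\Psi a-b\|\le\lambda+Cr$. So we have a $K$-tunnel.

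If $L_{\mathcal E}(a,b)\le1$, then $\|\Psi a-b\|\le C\lambda$, and hence $\|a-\Psi'b\|\le C\lambda$. Thus each state $\phi$ of $D_{\theta'}$ is within $C\lambda$ of $\phi\circ\Psi$, and each state $\phi$ of $D_\theta$ is within $C\lambda$ of $\phi\circ\Psi'$. Every state of $\mathcal E$ is a convex combination of states of these two kinds. ∎

It remains to control the effect of $\Psi$ on $L$. By (2) and integration by parts, on $\mathcal S$ we have
$$\delta_v\Psi=\Psi\delta_v,\qquad\delta_{v^\perp}\Psi=\Psi(\delta_{v^\perp}+c\sigma^2Z\delta_v).\tag7$$

**Lemma 11.** *Let $a\in D_\theta$ be self-adjoint with $L(a)\le1$. Then*

*(a) $L(\Psi P_{r^2}a)\le(1+c^2h^4/r^{12})^{1/2}$;*

*(b) $\|\alpha_g\Psi a-\Psi a\|\le|g|+\pi\sigma$ for all $g\in G$.*

*Proof.* By Lemma 5 (a) we may assume $a\in\mathcal S$.

(a) Put $k(s)=-c\sigma^2s/r^4$. By (7), the column $(\delta_v\Psi P_{r^2}a,\ \delta_{v^\perp}\Psi P_{r^2}a)$ is the image under $\Psi$ of the column
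$$Y=\int\big(\gamma_s\delta_va,\ \gamma_s\delta_{v^\perp}a+k(s)\gamma_s\delta_va\big)\,d\mathcal N_{r^2}(s).$$
Let $\zeta$ and $(\eta_1,\eta_2)$ be unit vectors. Since $k$ has mean zero,
$$|\langle Y\zeta,(\eta_1,\eta_2)\rangle|\le\int\big(\|\eta_1+k\eta_2\|^2+\|\eta_2\|^2\big)^{1/2}d\mathcal N_{r^2}\le\Big(1+\int k^2\,d\mathcal N_{r^2}\Big)^{1/2}.$$
The last integral is $c^2\sigma^4/r^4\le c^2h^4/r^{12}$, and $\Psi$ is completely contractive.

(b) For $g=(x,z)$ put $\ell(g)=c\,x\wedge v$. By (1), the contraction $\alpha_g\Psi\alpha_g^{-1}$ depends only on $\ell=\ell(g)$. Call it $\Psi_\ell$. We first show that
$$\|(\Psi_\ell-\Psi_{-\ell})a\|\le\pi\sigma.\tag8$$
Assume $\ell\ne0$, and for $-1\le u\le1$ let $\Phi_u=\Psi_{u\ell}P_{|\ell|\sigma\sqrt{1-u^2}}$. This is $\Upsilon$ times a Gaussian average of $\alpha_{(sv,t)}$. The variances of $s$ and $t$ are $\sigma^2$ and $\ell^2\sigma^2+r^4$, and their covariance is $u\ell\sigma^2$. Hence
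$$\frac d{du}\Phi_ua=\ell\sigma^2\,\Phi_uZ\delta_va.$$
By (6) this has norm at most $\sigma/\sqrt{1-u^2}$. Integrating in $u$ gives (8).

Now cut a nearly shortest factorization of $g$ at a point where $\ell$ has reached half its final value. This gives $g=g_2g_1$ with $\ell(g_1)=\ell(g_2)=\ell$, say, and with $|g_1|+|g_2|$ arbitrarily close to $|g|$. Then
$$\alpha_g\Psi a-\Psi a=\alpha_{g_2}\Psi_\ell(\alpha_{g_1}a-a)+\alpha_{g_2}(\Psi_\ell-\Psi_{-\ell})a+\Psi(\alpha_{g_2}a-a).$$
Apply (4) and (8). ∎

**Theorem 12.** *For all $\theta,\theta'\in\mathbf R^2$:*

*(a) $\Lambda_K(\theta,\theta')\le C(K-1)^{-1/12}\rho(\theta,\theta')^{1/3}$ for $1<K\le2$;*

*(b) $\Lambda(\theta,\theta')\le C\rho(\theta,\theta')^{4/13}$;*

*(c) $\Lambda(\theta,0)\le C\rho(\theta,0)^{1/3}$.*

*The bounds in (b) and (c) also hold for ${\rm dist}_q$.*

*Proof.* By Lemma 6 (a) we may assume $0<h=\rho(\theta,\theta')<1$. In each case we verify the hypothesis of Lemma 10 with $\lambda=Cr$.

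(a) Take $r=(c^2/(K-1))^{1/12}h^{1/3}$ and $b=\Psi P_{r^2}a$. Use (6) and Lemma 11 (a).

(b) Take $r=h^{4/13}$, so that $h^4/r^{12}=r$. Then $b=\Psi P_{r^2}a$ satisfies $L(b)\le1+c^2r$. Replace $b$ by $\tau(b)+(b-\tau(b))/(1+c^2r)$. By Lemma 5 (b) this moves it by at most $Cr$.

(c) Take $\theta'=0$, $r=h^{1/3}$ and $\epsilon=\sqrt c\,r$. If $\epsilon>1/2$ the assertion follows from (b), so suppose $\epsilon\le1/2$.

Let $a\in D_\theta$ be self-adjoint with $L(a)\le1$. By Lemma 11 (b), the function $f=\Psi a$ satisfies $|f(\xi)-f(\eta)|\le d(\xi,\eta)+\pi\sigma$. So $b(\xi)=\inf_\eta(f(\eta)+d(\xi,\eta))$ is $1$-Lipschitz and within $\pi\sigma$ of $f$.

In the other direction, let $f\in C(M)$ be real and $1$-Lipschitz, and take $F$ from Lemma 2. Its Fejér means satisfy the same differential inequality, so we may assume $F\in\mathcal S$. Since $c\sigma^2\le\epsilon^2/20$, formula (7) for $\Psi'$ gives
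$$L(\Psi'F)\le\sup_M\big(|\nabla F|+c\sigma^2|Z\nabla F|\big)\le1.$$
Also $\|\Psi'F-\Psi'f\|\le Cr$. ∎

## 4. Lower bounds

We recover $\theta$ from winding numbers. From now on $\tau$ includes the unnormalized matrix trace. For an invertible matrix $a$ over $D_\theta$ with $L(a)<\infty$, put
$$w(a)=\frac1{2\pi i}\,\tau(a^{-1}\nabla a).$$
This is the usual pairing with the cyclic cocycles $\tau(a\,\delta_jb)$, so it defines a homomorphism on $K_1(D_\theta)$. We have $w(\chi_n)=n$ and $w(\kappa a)=2w(a)$. Also $w(\Theta a)=w(a)$ for the isomorphisms $\Theta$ which commute with $\alpha$.

Abadie [1] showed that $K_1(D_\theta)\cong\mathbf Z^3$, and Gabriel [5] computed $w$ on a rational basis. We need an integral basis which depends continuously on $\theta$.

**Lemma 13.** *There are unitaries $x_\theta\in M_3(D_\theta)$ with $w(x_\theta)=\theta^\perp$, such that $(n,k)\mapsto[\chi_n]+k[x_\theta]$ is an isomorphism of $\mathbf Z^3$ onto $K_1(D_\theta)$. Their entries lie in $\mathcal S$, involve only the degrees $-1,0,1$, and depend smoothly on $\theta\in\mathbf R^2$.*

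*Proof.* For a smooth projection $q\in M_3(C(\mathbf T^2))$ let ${\rm ch}\,q=\frac1{2\pi i}\tau(q[\delta_1q,\delta_2q])$ be its Chern number. Vector bundles on $\mathbf T^2$ are classified by rank and Chern number, and $B_1$ is the space of sections of a line bundle with Chern number $\pm c$. So there is $\varsigma=\pm c$ with the following property. Rank one projections $q$ and $q'$ are the initial and final projections of a smooth partial isometry of degree $k$ in $M_3(C(M))$ whenever ${\rm ch}\,q'={\rm ch}\,q+k\varsigma$.

Choose smooth rank one projections $q_k$ and $q'_k$, for $k=-1,0,1$, with $\sum q_k=\sum q_k'=1$ and
$${\rm ch}\,q_{-1}=1,\quad{\rm ch}\,q_0=\varsigma-1,\quad{\rm ch}\,q_1=-\varsigma,\quad{\rm ch}\,q_k'={\rm ch}\,q_k+k\varsigma.$$
Let $V_k$ be a partial isometry of degree $k$ from $q_k$ to $q_k'$. Then $x_0=\sum V_k$ is unitary in $M_3(C(M))$. Every map $M\to\mathbf T$ is homotopic to some $\chi_n$, so $w(x_0)=w(\det x_0)\in\mathbf Z^2$. Multiplying $V_0$ by a character, we arrange that $w(x_0)=0$.

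For a partial isometry $V$ write $w(V)=\frac1{2\pi i}\tau(V^*\nabla V)$. This is additive on products of partial isometries whose projections match, and $w(V^*)=-w(V)$. In $D_\theta$, the element $V_k$ is a partial isometry from $\alpha_{k\theta/2}q_k$ to $\alpha_{-k\theta/2}q_k'$. Its winding vector does not depend on $\theta$, because $\tau(f\times_\theta f')=\int_Mff'$.

To undo the translations we use parallel transport. Given $q$ and $y\in\mathbf R^2$, let $q(t)=\alpha_{ty}q$, and solve $\dot R=[\dot q,q]R$ with $R(0)=q$. Then $R(t)$ is a partial isometry of degree zero from $q$ to $q(t)$. We have $\dot R=(1-q(t))\dot qR$ and $(1-q(t))\delta_jR=(\delta_jq(t))R$. Hence
$$\frac d{dt}\tau(R^*\delta_jR)=\tau(\dot R^*\delta_jR)-\tau(\delta_jR^*\,\dot R)=\tau\big(q(t)[\dot q(t),\delta_jq(t)]\big).$$
Since $\dot q=-\delta_yq(t)$, the endpoint $R_{q,y}=R(1)$ satisfies $w(R_{q,y})=-({\rm ch}\,q)\,y^\perp$. Now put
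$$X_k=R_{q_k',-k\theta/2}^*\times_\theta V_k\times_\theta R_{q_k,k\theta/2},\qquad x_\theta=X_{-1}+X_0+X_1.$$
Each $X_k$ is a partial isometry of degree $k$ from $q_k$ to $q'_k$. So $x_\theta$ is unitary, and
$$w(x_\theta)=\sum_kw(X_k)=w(x_0)-\sum_k\frac k2({\rm ch}\,q_k+{\rm ch}\,q_k')\,\theta^\perp=\theta^\perp.$$

Finally, $D_\theta$ is the crossed product of $B_0$ by the bimodule $B_1$ [2]. Pimsner's theorem [14] gives an exact sequence
$$K_1(B_0)\to K_1(D_\theta)\xrightarrow{\ \partial\ }K_0(B_0)\xrightarrow{1-[B_1]}K_0(B_0),$$
where $\partial$ is the index map of the Toeplitz extension on $\bigoplus_{p\ge0}B_p$. The kernel of $1-[B_1]$ is the infinite cyclic group of classes of rank zero. The compression of $x_\theta$ to $\bigoplus_{p\ge0}B_p^3$ is a partial isometry with kernel $q_{-1}B_0^3$ and cokernel $q_1'B_0^3$. So $\partial[x_\theta]=\pm([q_{-1}]-[q_1'])$, which generates that group. The image of $K_1(B_0)$ consists of the classes $[\chi_n]$, and $w$ distinguishes them. ∎

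Call an invertible matrix $a$ over $D_\theta$ *$N$-tame* if its size, $\|a\|$, $\|a^{-1}\|$ and $L(a)$ are all at most $N$. Call two matrices *$N$-homotopic* if, after adding identity blocks, they are joined by a norm-continuous path of $N$-tame matrices.

**Lemma 14.** *(a) For each $N$ there is $N'$ such that, for all $\theta\in[0,1]^2$, every $N$-tame matrix over $D_\theta$ is $N'$-homotopic to some $\chi_n\oplus x_\theta^k$ with $|n|,|k|\le N'$.*

*(b) $[\kappa x_{8\theta}]=16[x_\theta]$ in $K_1(D_\theta)$, for all $\theta$.*

*Proof.* We begin with an observation. Let $f$ be a matrix over $\mathcal S$ which is invertible over $D_\theta$, with class $[\chi_n]+k[x_\theta]$. After stabilization, $f$ is joined to $\chi_n\oplus x_\theta^k$ by a polygonal path of invertibles with vertices over $\mathcal S$. Each point of the path has an approximate inverse over $\mathcal S$. By compactness and continuity of the norms, the same path is uniformly tame over $D_{\tilde\theta}$ for all $\tilde\theta$ near $\theta$. Its endpoint is close to $\chi_n\oplus x_{\tilde\theta}^k$.

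(a) Suppose not. Then there are $N$-tame matrices $a_i$ of one size over $D_{\theta_i}$, with $\theta_i\to\theta$, such that the conclusion fails for $a_i$ with $N'=i$. Apply Lemma 5 (c) to $a_i$ and $a_i^{-1}$. Along a subsequence we get matrices $f$ and $f'$ over $\mathcal S$ such that the segments from $a_i$ to $f$ are uniformly tame, and $f\times_{\theta_i}f'$ and $f'\times_{\theta_i}f$ are within $1/2$ of the identity. By continuity, $f$ is invertible over $D_\theta$. The observation now gives a contradiction.

(b) Write $[\kappa x_{8\theta}]=[\chi_n]+k[x_\theta]$. By the observation, $n$ and $k$ are locally constant in $\theta$, and hence constant. Applying $w$ gives $16\theta^\perp=n+k\theta^\perp$ for all $\theta$. So $n=0$ and $k=16$. ∎

Now let $\theta,\theta'\in[0,1)^2$, and consider a $2$-tunnel from $D_\theta$ to $D_{\theta'}$ of extent at most $\epsilon$. Extend $L_{\mathcal E}$ to matrices over $\mathcal E$ by summing over the real and imaginary parts of the entries. For matrices of size at most $N$, the Leibniz inequality, the estimate (5) and the quotient conditions of Definition 7 then hold up to factors $C_N$.

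**Definition 15.** Let $a$ be an invertible matrix over $D_\theta$ whose size, norm and inverse norm are at most $N$. Suppose $L(a)\le R$, where $\epsilon R$ is small enough in terms of $N$. Choose a lift $\hat a$ with $L_{\mathcal E}(\hat a)\le C_NR$, and put $a^\sharp=\pi'(\hat a)$. Define $b^\flat$ in the same way for matrices $b$ over $D_{\theta'}$. ∎

Let $y$ be a similar lift of $a^{-1}$. Then $\hat ay-1$ and $y\hat a-1$ lie in the kernel of $\pi$, so by (5) they have norm at most $C_N\epsilon R$. Hence $\hat a$ is invertible, and
$$\|a^\sharp\|,\ \|(a^\sharp)^{-1}\|\le C_N,\qquad L(a^\sharp)\le C_NR,\qquad|w(a^\sharp)|\le C_NR.\tag9$$

The same argument shows that *every* lift with $\epsilon L_{\mathcal E}(\hat a)$ sufficiently small is invertible. These lifts form a convex set, so the class $[a^\sharp]\in K_1(D_{\theta'})$ does not depend on the lift. Products and direct sums of lifts are lifts, so this class is additive under products and direct sums. Since $\hat a$ also lifts $a^\sharp$, we have $[(a^\sharp)^\flat]=[a]$. By (5), lifts of $a$ and $a'$ differ by at most $C_N(\|a-a'\|+\epsilon R)$. So $[a^\sharp]$ is constant along norm-continuous paths of matrices satisfying the bounds of Definition 15.

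Let $T$ be the real $2\times2$ matrix such that $Tn=w(\chi_n^\sharp)$ for the two standard basis vectors $n$. Then $\|T\|\le C$. By additivity, the same formula holds for all $n\in\mathbf Z^2$ with $\epsilon|n|$ sufficiently small. Define $T'$ in the same way using $\flat$.

The next lemma is the source of the exponent $1/3$. The dilation $\kappa$ doubles Lipschitz seminorms but multiplies the third generator of $K_1$ by $16$.

**Lemma 16.** *If $\epsilon$ is small enough in terms of $N$, then $|w(a^\sharp)-Tw(a)|\le C_N\epsilon^3$ for every $N$-tame $a$.*

*Proof.* Put $\Delta(a)=w(a^\sharp)-Tw(a)$. This is additive and homotopy invariant in the sense just described, and it vanishes on scalar multiples of characters. By Lemma 14 (a) it suffices to show $|\Delta(x_\theta)|\le C\epsilon^3$.

Let $\theta_j\in[0,1)^2$ be congruent to $8^j\theta$ modulo $\mathbf Z^2$. Let $\kappa_j=\kappa\Theta$ be the composition
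$$D_{\theta_{j+1}}\to D_{8\theta_j}\to D_{\theta_j},$$
and put $\iota_j=\kappa_0\cdots\kappa_{j-1}:D_{\theta_j}\to D_\theta$. Then $L(\iota_ja)\le2^jL(a)$, and $\iota_j\chi_n$ is a scalar multiple of $\chi_{2^jn}$.

The isomorphism $\Theta$ fixes the classes $[\chi_n]$. So, modulo these classes, it takes $[x_{\theta_{j+1}}]$ to $\pm[x_{8\theta_j}]$. The unitaries $\kappa_jx_{\theta_{j+1}}$ are $C$-tame. By Lemma 14 there is therefore $N_0$, depending only on $c$, such that $\kappa_jx_{\theta_{j+1}}$ is $N_0$-homotopic to $\chi_n\oplus x_{\theta_j}^{\pm16}$ for some $|n|\le N_0$.

Apply $\iota_j$ to this homotopy. The resulting path has size, norm and inverse norm at most $N_0$, and $L\le2^jN_0$ along it. So there is $c_0>0$, depending only on $c$, such that
$$\Delta(\iota_{j+1}x_{\theta_{j+1}})=\pm16\,\Delta(\iota_jx_{\theta_j})\qquad\text{whenever }2^{j+1}\epsilon\le c_0.$$
Let $j$ be the largest integer with $2^j\epsilon\le c_0$. By (9),
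$$16^j|\Delta(x_\theta)|=|\Delta(\iota_jx_{\theta_j})|\le C2^j.$$
Thus $|\Delta(x_\theta)|\le C8^{-j}\le C\epsilon^3$. ∎

**Lemma 17.** *There are $\epsilon_0>0$ and $K_0\in(1,2]$, depending only on $c$, with the following property. For every $K_0$-tunnel of extent at most $\epsilon_0$ we have $T\in O(2,\mathbf Z)$, and $[\chi_n^\sharp]=[\chi_{Tn}]$ for both standard basis vectors $n$.*

*Proof.* Consider any sequence of $K_i$-tunnels with extents at most $\epsilon_i$, where $\epsilon_i\to0$ and $K_i\to1$. The parameters in $[0,1)^2$ may vary with $i$. It suffices to show that the conclusion holds along a subsequence.

We may assume $T_i\to T$ and $T_i'\to T'$. Applying Lemma 16 for $\flat$ to the matrices $\chi_n^\sharp$ gives $T'T=1$.

Fix $n\in\mathbf Z^2$ and put $t=Tn$. For $k\in\mathbf Z$ and large $i$, let $U_{i,k}=\chi_{kn}^\sharp$ in the $i$th tunnel, and regard it as an element of $L^2(M)$. By Lemma 5 (c) we may assume, for every $k$, that $U_{i,k}\to U_k$ in $L^2(M)$ and that $\nabla U_{i,k}\to\nabla U_k$ weakly. By (5), $\|U_{i,k}^*U_{i,k}-1\|\to0$. Hence $\|U_k\|_2=1$ and
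$$\langle\nabla U_k,U_k\rangle=\lim_i2\pi i\,w(U_{i,k})=2\pi ikt.$$
Therefore
$$\|\nabla U_k\|_2^2=4\pi^2k^2|t|^2+\|\nabla U_k-2\pi ikt\,U_k\|_2^2.\tag{10}$$

Let $f(s)=\sum b_ke(ks)$ be a real trigonometric polynomial with $|f'|\le1$. The self-adjoint element $\sum b_k\chi_{kn}$ has $L\le|n|$, so it has lifts with $L_{\mathcal E}\le|n|+o(1)$. By (5), their images under $\pi'$ are within $o(1)$ of $\sum b_kU_{i,k}$. The $L^2$ norm of the gradient is weakly lower semicontinuous and is dominated by $L$. So
$$\Big\|\nabla\sum b_kU_k\Big\|_2\le|n|.$$
Apply this to all translates of $f$, square, and average. We obtain $\sum|b_k|^2\|\nabla U_k\|_2^2\le|n|^2$.

Now let $f$ run through the Fejér means of $s\mapsto{\rm dist}(s,\mathbf Z)$. Then $\sum4\pi^2k^2|b_k|^2\to1$ and $|b_1|\to\pi^{-2}$. With (10) this gives
$$|t|^2+\pi^{-4}\|\nabla U_1-2\pi it\,U_1\|_2^2\le|n|^2.\tag{11}$$

Since $n$ was arbitrary, $T$ is a contraction. By symmetry so is $T'$. As $T'T=1$, the matrix $T$ is orthogonal. Then $|t|=|n|$, and (11) gives $\nabla U_1=2\pi it\,U_1$. Taking the commutator of $\delta_1$ and $\delta_2$ gives $ZU_1=0$. Hence $t\in\mathbf Z^2$ and $U_1=\lambda\chi_t$ with $|\lambda|=1$.

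By the last part of Lemma 5 (c), $\|U_{i,1}-\lambda\chi_t\|\to0$ in operator norm. So for large $i$ we have $[U_{i,1}]=[\chi_t]$ and $T_in=t$. Taking $n$ to be each standard basis vector in turn completes the proof. ∎

**Theorem 18.** *For all $\theta,\theta'\in\mathbf R^2$ and $1\le K\le K_0$,*
$$\Lambda_K(\theta,\theta')\ge C^{-1}\rho(\theta,\theta')^{1/3}.$$

*Proof.* We may assume $\theta,\theta'\in[0,1)^2$. Take a $K_0$-tunnel of extent at most $\epsilon$. We must show $\rho(\theta,\theta')\le C\epsilon^3$. Since $\rho<1$, we may assume that $\epsilon$ is smaller than any given positive constant depending on $c$.

By (9) and Lemma 14 (a), $x_\theta^\sharp$ is $C$-homotopic to $\chi_n\oplus x_{\theta'}^k$ with $|n|,|k|\le C$. Applying $\flat$ gives
$$[x_\theta]=[\chi_n^\flat]+k[x_{\theta'}^\flat].$$
By Lemma 17 for the reversed tunnel, $[\chi_n^\flat]$ is the class of a character. Since $[x_\theta]$ generates $K_1(D_\theta)$ modulo such classes, $k=\pm1$. Now Lemmas 13 and 16 give
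$$|n\pm\theta'^\perp-T\theta^\perp|\le C\epsilon^3.$$
Here $T\in O(2,\mathbf Z)$ and $T\theta^\perp=(\det T)(T\theta)^\perp$. Hence $\rho(\theta,\theta')\le C\epsilon^3$. ∎

Theorems 12 and 18 prove (A), (B) and (C) for the propinquity.

## 5. Further consequences

Abadie and Exel [3] showed that $D_\theta$ and $D_{\theta'}$ are isomorphic whenever $\theta$ and $\theta'$ lie in the same $GL(2,\mathbf Z)$-orbit in $\mathbf T^2$. The metric distinguishes more finely.

**Corollary 19.** *There is a \*-isomorphism $D_\theta\to D_{\theta'}$ preserving $L$ on self-adjoint elements if and only if $\theta'\in O(2,\mathbf Z)\theta+\mathbf Z^2$. With the propinquity as metric, the set of isometry classes is bi-Hölder homeomorphic to the triangle $\mathbf T^2/O(2,\mathbf Z)$.*

*Proof.* Such an isomorphism gives a tunnel of extent zero. Apply Lemma 6 (a) and (B). ∎

Rieffel's distance ignores the product, so Theorem 18 does not apply to it. At the classical point, however, the order structure already detects the rate. The proof uses the familiar fact that two Pauli matrices are not jointly measurable.

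**Proposition 20.** ${\rm dist}_q(D_\theta,D_0)\ge C^{-1}\rho(\theta,0)^{1/3}$.

*Proof.* Assume $0\ne\theta\in[-\frac12,\frac12]^2$. Choose $j\ge0$ so that the larger coordinate of $8^j\theta$, in absolute value, lies in $(\frac1{16},\frac12]$. Fix a smooth $y\in B_1$ of norm one, supported over a disc of diameter less than $\frac1{16}$. Then $y\times_{8^j\theta}y=0$. So $z=\kappa^jy\in D_\theta$ satisfies $z^2=0$, $\|z\|=1$ and $L(z)\le R$, where $R=C|\theta|^{-1/3}$.

Put $a=z+z^*$ and $b=i(z-z^*)$. Both have norm one. In the GNS representation of a state with value $1$ at $z^*z$, they act as two Pauli matrices on a two-dimensional subspace.

Take a Lip-norm on $D_\theta\oplus D_0$ which induces $L$ on both summands and puts the state spaces within Hausdorff distance $\epsilon$. Say that two self-adjoint elements are *partners* if the pair has Lip-norm at most $CR$. The largest spectral values of partners differ by at most $C\epsilon R$, and so do the smallest.

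Choose partners $a',b'\in C(M)$ of $a$ and $b$. Put $f=|a'+b'|/2$, and choose a partner $u\in D_\theta$ of $f$. Since $|a'+b'|+|a'-b'|=2\max(|a'|,|b'|)$, we have
$$f\ge\pm(a'+b')/2,\qquad1-f\ge\pm(a'-b')/2-C\epsilon R.$$
Hence, with $\eta=C\epsilon R$,
$$u\ge\pm(a+b)/2-\eta,\qquad1-u\ge\pm(a-b)/2-\eta.$$
Compress to the two-dimensional subspace, where both $(a+b)/2$ and $(a-b)/2$ have eigenvalues $\pm1/\sqrt2$. The compressions of $u$ and $1-u$ then each have trace at least $\sqrt2-2\eta$. Their traces sum to $2$, so $\eta\ge(\sqrt2-1)/2$. Thus $\epsilon\ge C^{-1}|\theta|^{1/3}$. ∎

One question remains open: does $\Lambda(\theta,\theta')\le C\rho(\theta,\theta')^{1/3}$ hold when both algebras are noncommutative? With $r=h^{1/3}$, Lemma 11 (b) shows for every pair that $\Psi a$ is $1$-Lipschitz up to an additive error $O(h^{1/3})$. What is missing is a nearby element with $L\le1$. In Theorem 12 (c) such elements came from McShane's formula and Lemma 2, both of which use commutativity. I can neither prove nor refute the corresponding statement in general.

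## References

[1] B. Abadie, Generalized fixed-point algebras of certain actions on crossed products, *Pacific J. Math.* **171** (1995), 1–21.

[2] B. Abadie, S. Eilers, and R. Exel, Morita equivalence for crossed products by Hilbert C\*-bimodules, *Trans. Amer. Math. Soc.* **350** (1998), 3043–3054.

[3] B. Abadie and R. Exel, Hilbert C\*-bimodules over commutative C\*-algebras and an isomorphism condition for quantum Heisenberg manifolds, *Rev. Math. Phys.* **9** (1997), 411–423.

[4] P. S. Chakraborty, Metrics on the quantum Heisenberg manifold, *J. Operator Theory* **54** (2005).

[5] O. Gabriel, K-theory, cyclic cohomology and pairings for quantum Heisenberg manifolds, arXiv:1011.6287.

[6] U. Haagerup and M. Rørdam, Perturbations of the rotation C\*-algebras and of the Heisenberg commutation relation, *Duke Math. J.* **77** (1995), 627–656.

[7] J. Kaad and D. Kyed, Dynamics of compact quantum metric spaces, arXiv:1904.13278.

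[8] D. Kaschek, N. Neumaier, and S. Waldmann, Complete positivity of Rieffel's deformation quantization by actions of $\mathbf R^d$, arXiv:0809.2206.

[9] M. B. Landstad and I. Raeburn, Equivariant deformations of homogeneous spaces, *J. Funct. Anal.* **148** (1997), 480–507.

[10] F. Latrémolière, The dual Gromov–Hausdorff propinquity, *J. Math. Pures Appl.* **103** (2015), 303–351.

[11] ———, A triangle inequality for the dual Gromov–Hausdorff propinquity, *Indiana Univ. Math. J.* **66** (2017), 297–313.

[12] ———, Convergence of fuzzy tori and quantum tori for the quantum Gromov–Hausdorff propinquity: an explicit approach, *Münster J. Math.* **8** (2015); arXiv:1312.0069.

[13] H. Li, Metric aspects of noncommutative homogeneous spaces, *J. Funct. Anal.* **257** (2009), 2325–2350; arXiv:0810.4694.

[14] M. V. Pimsner, A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbf Z$, in *Free Probability Theory*, Fields Inst. Commun. **12** (1997), 189–212.

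[15] M. A. Rieffel, Deformation quantization of Heisenberg manifolds, *Comm. Math. Phys.* **122** (1989), 531–562.

[16] ———, Gromov–Hausdorff distance for quantum metric spaces, *Mem. Amer. Math. Soc.* **168** (2004), 1–65.

[17] ———, Vector bundles and Gromov–Hausdorff distance, *J. K-Theory* **5** (2010), 39–103.

[18] N. Weaver, Sub-Riemannian metrics for quantum Heisenberg manifolds, *J. Operator Theory* **43** (2000), 223–242; arXiv:math/9801014.
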